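\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\Large Sample splitting and the local Rademacher bound\\
on the risk of function learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Koltchinskii and Panchenko
that iterated local norms of the Rademacher process bound the risk of
consistent estimates in function learning. The signs split the sample into
two parts. We choose a single function using the smaller part and apply
Chernoff's bound to its sum over the larger part. No concentration
inequality for suprema and no symmetrization inequality is used. The proof
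also shows that the bound holds for every fixed choice of signs, with a
failure probability independent of the number of iterations, and with the
best possible constant $2$ in front of the Rademacher norm.
\end{abstract}

\section{Local Rademacher norms and splitting by signs: main results}

Consider a countable class $\F$ of measurable $[0,1]$-valued functions on a
measurable space $(S,{\cal A})$, and independent observations
$X_1,\dots,X_n$ in $S$ with the same unknown law $P$. We write
$$
Pf:=\int f\,dP,\qquad P_nf:=\frac1n\sum_{i=1}^n f(X_i).
$$
In {\it function learning} one has to recover a target $f_0\in\F$ from its
values at the sample points. An estimate $\hat f_n\in\F$ is {\it consistent}
if it reproduces these values, and its {\it risk} is $P|\hat f_n-f_0|$. The
class $\{|f-f_0|:f\in\F\}$ is again countable and $[0,1]$-valued, and its
restriction to the sample is observable. Passing to this class, as in
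\cite{KP}, we assume from now on that $f_0\equiv0$. Thus $0\in\F$,
consistency means $P_n\hat f_n=0$, and the risk is $P\hat f_n$.

For signs $\eps_1,\dots,\eps_n\in\{-1,1\}$ and a subclass $\G\subset\F$, put
$$
R_nf:=\frac1n\sum_{i=1}^n\eps_if(X_i),\qquad
\|R_n\|_{\G}:=\sup_{f\in\G}|R_nf|.
$$
When the signs are independent, uniform and independent of the sample,
$R_n$ is the {\it Rademacher process}. Its norm over the whole class was
proposed as a data dependent penalty by Koltchinskii \cite{Kol} and by
Bartlett, Boucheron and Lugosi \cite{BBL}. To obtain fast rates for
consistent estimates, Koltchinskii and Panchenko \cite{KP} restricted this
norm to the empirical balls $B^e_r:=\{f\in\F:P_nf\le r\}$. For $\eps>0$ and
positive constants $\bar K_1,\bar K_2,\bar K_3$, they considered the
nondecreasing function
$$
\bar\varphi(r):=\bar K_1\|R_n\|_{B^e_{2r}}+\bar K_2\sqrt{r\eps}+\bar K_3\eps,
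\qquad r\ge0,
$$
and its iterates
\begin{equation}\label{iter}
\bar r_0^n:=1,\qquad \bar r_{k+1}^n:=\bar\varphi(\bar r_k^n)\wedge1,
\qquad k\ge0.
\end{equation}
Their main theorem reads as follows.

\begin{theorem}[Koltchinskii and Panchenko]\label{KPthm}
Let $R_n$ be the Rademacher process. For suitable numerical constants
$\bar K_1,\bar K_2,\bar K_3>0$, the inequality
$$
\Prob\bigl\{P\hat f_n\ge\bar r_N^n\bigr\}\le 2Ne^{-n\eps/2}
$$
holds whatever the law $P$, the numbers $\eps>0$ and $N\ge1$, and the
consistent estimate $\hat f_n$.
\end{theorem}

The proof in \cite{KP} compares (\ref{iter}) with two auxiliary sequences
that depend on $P$. At each step it uses symmetrization and two
applications of Talagrand's concentration inequality \cite{Tal}, in the
form due to Massart \cite{Mas}. Bousquet, Koltchinskii and Panchenko
\cite{BKP} and Bartlett, Bousquet and Mendelson \cite{BBM} later obtained
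fixed point bounds that also cover functions with $P_nf>0$. Their proofs
combine peeling or reweighting of the class with Talagrand's inequality and
with concentration of Rademacher averages. Bartlett and Mendelson
\cite[Section 4]{BM} remarked that Talagrand's inequality can often be
avoided in this theory if one accepts a polynomial, rather than
logarithmic, dependence on the confidence level. For Theorem \ref{KPthm} it
can be avoided at no cost.

The idea is this. Among the functions that vanish at the sample points
carrying the less frequent sign, take a function $g$ of almost maximal
risk. Its risk $p=Pg$ essentially dominates that of every consistent
estimate. There is no cancellation in the sum $R_ng$, so $|R_ng|=P_ng$.
Since $g$ was chosen without looking at the remaining points, which make up
at least half of the sample, this common value lies roughly between $p/2$
and $p$. The function $g$ alone therefore shows that $\bar\varphi(p)\ge p$,
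and then the iteration can never descend below $p$.

Choosing a bad function on one sample and evaluating it on another is the
ghost sample argument of Vapnik and Chervonenkis \cite{VC}. Comparing two
halves of the observed sample is the idea of the maximal discrepancy
penalty of \cite{BBL}. Hanneke \cite{Han} bounds the error of consistent
classifiers by conditioning on the set of classifiers consistent with one
half of the data and applying Chernoff's bound to the other half. What
appears to be new here is to let the signs in $R_n$ define the split, so
that one function controls all the iterates at once. This gives the
following stronger form of Theorem \ref{KPthm}, in which
$\bar r_\infty^n:=\inf_{k\ge0}\bar r_k^n$.

\begin{theorem}\label{main}
Let $\bar K_1\ge2$, $\bar K_2\ge\sqrt2$ and $\bar K_3>0$. For every law
$P$, every $\eps>0$ and every fixed choice of the signs
$\eps_1,\dots,\eps_n$,
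\begin{equation}\label{bound}
\Prob\bigl\{\exists f\in\F:\ P_nf=0,\ Pf\ge\bar r_\infty^n\bigr\}
\le 2e^{-n\eps/2}.
\end{equation}
\end{theorem}

Theorem \ref{KPthm} follows by averaging (\ref{bound}) over the signs,
because $\bar r_N^n\ge\bar r_\infty^n$. The factor $N$ disappears, so the
number of iterations may depend on the data.

The constants produced by the proof in \cite{KP} satisfy $\bar K_1>2$,
$\bar K_2>6$ and $\bar K_3>60$, and all of them are covered by Theorem
\ref{main}. That paper also bounds $\bar r_N^n$ from above in terms of
random and bracketing entropies. These are separate statements, which do
use the randomness of the signs, and we do not reprove them. Lowering the
constants can only lower the iterates, so they remain valid for the choice
$(\bar K_1,\bar K_2,\bar K_3)=(2,\sqrt2,1)$.

\medskip
{\bf Example. The constant $2$ cannot be lowered}.
Let $\F$ consist of the indicators of the finite subsets of
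$S=\{1,2,\dots\}$, let $P$ be uniform on $A=\{1,\dots,n^3\}$, and let
$\eps=n^{-1/2}$. The indicator $\hat f_n$ of
$A\setminus\{X_1,\dots,X_n\}$ is consistent, and $P\hat f_n\ge1-n^{-2}$.
If $m$ is the number of occurrences of the more frequent Rademacher sign,
then $\|R_n\|_{\F}\le m/n$. Hence
$$
\bar r_1^n\le\bar K_1\frac mn+\bar K_2n^{-1/4}+\bar K_3n^{-1/2},
$$
and the right side tends to $\bar K_1/2$ in probability. For $\bar K_1<2$
we get $\Prob\{P\hat f_n\ge\bar r_1^n\}\to1$, whereas $2e^{-n\eps/2}\to0$.
So the inequality of Theorem \ref{KPthm} fails for such $\bar K_1$, however
large $\bar K_2$ and $\bar K_3$ are.

\section{Proof of the risk bound}

The only tail estimate we need is the classical bound of Chernoff and
Hoeffding \cite{Hoe} for a sum of independent bounded variables. We state
it in the required form and include its standard proof.

\begin{lemma}\label{chernoff}
Let $\xi_1,\dots,\xi_m$ be i.i.d.\ $[0,1]$-valued random variables with
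mean $p>2\eps>0$. Suppose that $n/2\le m\le n$, and let
$Z:=n^{-1}\sum_{i=1}^m\xi_i$. With probability at least $1-2e^{-n\eps/2}$,
\begin{equation}\label{twosided}
\tfrac12\bigl(p-\sqrt{2p\eps}\,\bigr)\le Z\le 2p.
\end{equation}
\end{lemma}

{\bf Proof}. By convexity, $e^{\lambda\xi_i}\le1+(e^\lambda-1)\xi_i$, so
$\E e^{\lambda nZ}\le\exp\{mp(e^\lambda-1)\}$ for all real $\lambda$.
Markov's inequality with $\lambda=\log2$ gives
$$
\Prob\{Z>2p\}\le(e/4)^{np}\le e^{-np/4}\le e^{-n\eps/2}.
$$
Now take $\lambda=-u$, where $u:=\sqrt{2\eps/p}$. Since
$m(1-e^{-u})\ge\frac n2(u-u^2/2)$,
$$
\Prob\Bigl\{Z<\frac p2(1-u)\Bigr\}
\le\exp\Bigl\{\frac{np}2\Bigl[u(1-u)-u+\frac{u^2}2\Bigr]\Bigr\}
=e^{-npu^2/4}=e^{-n\eps/2}.
$$
As $pu=\sqrt{2p\eps}$, the two estimates prove the lemma. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{main}}.
Let $I$ be the set of indices carrying the more frequent sign (either sign
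in case of a tie), so that $n/2\le|I|\le n$. The event in (\ref{bound}) is
measurable because $\F$ is countable. By Fubini's theorem, it is enough to
bound its probability when the points $X_j$, $j\notin I$, are held fixed.
The points $X_i$, $i\in I$, are then still i.i.d.\ with law $P$, and the
class
$$
\G:=\{f\in\F:\ f(X_j)=0\ \mbox{ for all } j\notin I\}
$$
is nonrandom and contains $0$. Choose $g\in\G$ whose risk $p:=Pg$ is so
close to the supremum over $\G$ that
\begin{equation}\label{worst}
Pf<p+\bar K_3\eps\qquad\mbox{for all } f\in\G.
\end{equation}
Since $g\ge0$, $g(X_j)=0$ for $j\notin I$, and the signs are constant on
$I$, we have
\begin{equation}\label{key}
|R_ng|=P_ng=\frac1n\sum_{i\in I}g(X_i)=:Z.
\end{equation}

We claim that, with probability at least $1-2e^{-n\eps/2}$,
\begin{equation}\label{barrier}
\bar\varphi(p)\ge p+\bar K_3\eps.
\end{equation}
If $p\le2\eps$, this always holds, because
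$\bar K_2\sqrt{p\eps}\ge\sqrt{2p\eps}\ge p$. If $p>2\eps$, apply Lemma
\ref{chernoff} to the variables $g(X_i)$, $i\in I$. In view of (\ref{key}),
the upper bound in (\ref{twosided}) says that $g\in B^e_{2p}$. Hence
$\|R_n\|_{B^e_{2p}}\ge Z$, and the lower bound in (\ref{twosided}) gives
$$
\bar\varphi(p)\ge2Z+\sqrt{2p\eps}+\bar K_3\eps\ge p+\bar K_3\eps.
$$
This proves the claim.

Suppose that (\ref{barrier}) holds, and put
$\rho:=(p+\bar K_3\eps)\wedge1$, so that $p\le\rho\le\bar r_0^n$. If
$\bar r_k^n\ge\rho$, then the monotonicity of $\bar\varphi$ gives
$\bar r_{k+1}^n\ge\bar\varphi(p)\wedge1\ge\rho$. By induction,
$\bar r_\infty^n\ge\rho$.

Finally, every $f\in\F$ with $P_nf=0$ belongs to $\G$, so
$Pf<p+\bar K_3\eps$ by (\ref{worst}). Almost surely, all such $f$ also
satisfy $Pf<1$, since each of the countably many $f\in\F$ with $Pf=1$
equals $1$ almost surely at the points $X_i$, $i\in I$. Thus, with
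probability at least $1-2e^{-n\eps/2}$, every $f\in\F$ with $P_nf=0$
satisfies $Pf<\rho\le\bar r_\infty^n$. \hfill$\square$

\medskip
{\bf Remark}. Countability was used only for measurability and to exclude
the case $Pf=1$. For an arbitrary class $\F$, the same proof gives
(\ref{bound}) with $Pf>\bar r_\infty^n$ in place of
$Pf\ge\bar r_\infty^n$, provided that this event is measurable. No
measurable selection of $g$ is required.

\begin{thebibliography}{99}

\bibitem{BBL} Bartlett, P.L., Boucheron, S. and Lugosi, G. (2002)
Model selection and error estimation.
{\it Machine Learning} 48, 85--113.

\bibitem{BBM} Bartlett, P.L., Bousquet, O. and Mendelson, S. (2005)
Local Rademacher complexities.
{\it Ann. Statist.} 33, 1497--1537.

\bibitem{BM} Bartlett, P.L. and Mendelson, S. (2006)
Discussion of ``Local Rademacher complexities and oracle inequalities in
risk minimization'' by V.~Koltchinskii.
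{\it Ann. Statist.} 34; arXiv:0708.0089.

\bibitem{BKP} Bousquet, O., Koltchinskii, V. and Panchenko, D. (2002)
Some local measures of complexity of convex hulls and generalization
bounds. In: {\it Computational Learning Theory (COLT 2002)}, Springer;
arXiv:math/0405340.

\bibitem{Han} Hanneke, S. (2016)
Refined error bounds for several learning algorithms.
{\it J. Mach. Learn. Res.} 17, 1--55; arXiv:1512.07146.

\bibitem{Hoe} Hoeffding, W. (1963)
Probability inequalities for sums of bounded random variables.
{\it J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem{Kol} Koltchinskii, V. (2001)
Rademacher penalties and structural risk minimization.
{\it IEEE Trans. Inform. Theory} 47, 1902--1914.

\bibitem{KP} Koltchinskii, V. and Panchenko, D. (2000)
Rademacher processes and bounding the risk of function learning.
In: {\it High Dimensional Probability II}, Birkh\"auser;
arXiv:math/0405338.

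\bibitem{Mas} Massart, P. (2000)
About the constants in Talagrand's concentration inequalities for
empirical processes. {\it Ann. Probab.} 28, 863--884.

\bibitem{Tal} Talagrand, M. (1996)
New concentration inequalities in product spaces.
{\it Invent. Math.} 126, 505--563.

\bibitem{VC} Vapnik, V.N. and Chervonenkis, A.Ya. (1971)
On the uniform convergence of relative frequencies of events to their
probabilities. {\it Theory Probab. Appl.} 16, 264--280.

\end{thebibliography}

\end{document}
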